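\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}

\title{Sampling and counting $k$-SAT solutions by alternating resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng, Guo, Yin and Zhang proved that the solutions of a $k$-CNF formula of
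variable degree at most $d$ can be sampled in almost linear time, and
approximately counted in almost quadratic time, when
$k\ge 20\log k+20\log d+60$. We give a short proof of this theorem, with the
same hypothesis and slightly better running times.

The sampler freezes two disjoint sets of variables in turn and redraws
everything else. A single union bound shows both that this chain mixes rapidly
and that its steps are cheap.
\end{abstract}

\maketitle

\section{Introduction}

The Lov\'asz local lemma shows that a CNF formula has a solution if its clauses
are long and each variable occurs in few of them. Drawing a uniformly random
solution, or estimating how many there are, is harder. The obvious Markov chain
flips one variable at a time, and such flips need not connect the solutions.

Moitra \cite{Moi19} solved both problems in polynomial time for fixed clause
length and degree. Feng, Guo, Yin and Zhang \cite{FGYZ21} then obtained almost
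linear time for sampling and almost quadratic time for counting, by running the
Glauber dynamics on a projection of the solution space. This paper gives a
simpler proof of their theorem. The only results it quotes, besides elementary
probability, are the standard forms of the local lemma in
Theorem~\ref{thm:LLL}.

In a \emph{$(k,d)$-formula}, each clause has $k$ literals on distinct variables
and no variable occurs in more than $d$ clauses. Throughout, $\log$ has base
$2$.

\begin{theorem}\label{thm:main}
Let $k\ge 20\log k+20\log d+60$ and $\eta\triangleq 240\,dk\,2^{-k/2}$. There
are randomized algorithms that, given a $(k,d)$-formula $\Phi$ with $n$
variables and $0<\eps<1$, do the following.
\begin{enumerate}
\item In time $O\big(dn\,(n/\eps)^{\eta}\log^2(nd/\eps)\big)$, output an
assignment whose law is within total variation distance $\eps$ of the uniform
distribution on the solutions of $\Phi$.
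\item In time $O\big(d^2(n/\eps)^{2+\eta}\log^3(nd/\eps)\big)$, output a number
$\widehat Z$ such that $\e^{-\eps}Z\le\widehat Z\le\e^{\eps}Z$ with probability
at least $3/4$, where $Z$ is the number of solutions of $\Phi$.
\end{enumerate}
The time bounds hold in the worst case, with absolute constants.
\end{theorem}

\begin{remark*}
Theorem~\ref{thm:main} contains the results of \cite{FGYZ21} in their sharpest
form. Suppose that $k\ge 20\log k+20\log d+60+\xi$ with $\xi\ge0$, and put
$\zeta=2^{-20-\xi/3}$ and $\eta_0=\zeta(dk)^{-9}$. Theorems 6.1 and 7.1 of that
paper give the running times
\[
O\Big(d^2k^3n\Big(\frac n\eps\Big)^{\eta_0}\log^3\frac n\eps\Big)
\qquad\text{and}\qquad
O\Big(d^3k^3\Big(\frac n\eps\Big)^{2+2\eta_0}\log^{4+2\eta_0}\frac{nd}\eps\Big).
\]
Both follow, because $\eta\le 2^{-22-\xi/2}(dk)^{-9}\le\eta_0$ and
$\log(nd/\eps)\le k\log(n/\eps)$. So does their Theorem~1.1, which gives the
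times $\widetilde O(d^2k^3n(n/\eps)^\zeta)$ and
$\widetilde O(d^3k^3(n/\eps)^{2+\zeta})$ for $\zeta\le2^{-20}$ and
$k\ge20\log k+20\log d+3\log(1/\zeta)$.
\end{remark*}

\subsection{Algorithm overview}

We choose two \emph{disjoint} sets of variables, each containing between a
fifth and a half of every clause, and freeze them alternately. In each round,
all unfrozen variables are redrawn from their joint conditional distribution.
The frozen values already satisfy most clauses. The remaining clauses split
into components, and each component is handled by rejection sampling.

Because the two sets are disjoint, the variables frozen in one round were all
redrawn in the round before. The local lemma therefore makes it unlikely that
they leave a given clause unsatisfied, \emph{whatever happened earlier}. So the
pairs (clause, round) at which this occurs form only small clusters in space
and time (Lemma~\ref{lem:cluster}). We use this fact twice.
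\begin{enumerate}
\item Clusters last for few rounds. A disagreement between two copies of the
chain can survive only along a cluster, so the chain mixes.
\item Clusters have few clauses in each round, so rejection sampling is fast.
\end{enumerate}
Counting then follows by simulated annealing.

\subsection{Related work}

Marking variables so that the local lemma survives conditioning is Moitra's
idea \cite{Moi19}. From \cite{FGYZ21} we take rejection sampling on components,
with its success probability bounded by the local lemma. We also take their
reduction from counting to sampling, which uses one auxiliary variable per
clause and a non-adaptive cooling schedule (see also \cite{BSVV08}). We prove
what we need of these. The greater part of \cite{FGYZ21} is a path coupling
argument built on two adaptive couplings, followed by a separate bound on
component sizes. Section~\ref{sec:mixing} replaces both.

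Our bound on clusters is the $2$-tree argument that goes back to Beck
\cite{Bec91} and Alon \cite{Alo91}. Tracing disagreements back through space
and time is known as information percolation \cite{LS16}. Hermon, Sly and Zhang
\cite{HSZ19} used it for monotone formulas. Jain, Pham and Vuong \cite{JPV21},
He, Sun and Wu \cite{HSW21}, and Feng, Guo and Wang \cite{FGW22} applied it to
the projected chains of \cite{FGYZ21,FHY21}. These are the closest earlier
proofs. They update one variable of a fixed projection at a time, so they must
follow individual update times, and they need a further analysis of the
subroutine that performs an update. For random formulas, Chen et al.\
\cite{CGG22} divide the variables into three classes, as we do, and run a block
dynamics on the marginal of one class. To our knowledge, what is new here is
the alternation between two frozen sets, and the resulting use of one lemma for
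both mixing and running time.

Other methods apply to general constraints. He, Wang and Yin \cite{HWY22} gave
a recursive marginal sampler. Recently Liu, Wang, Yin, Zhang and Zhou
\cite{LWY26} obtained exact sampling in expected near-linear time, and counting
in near-quadratic time. For $(k,d)$-formulas they need only
$k\ge2\log(dk)+O(1)$. Achlioptas \cite{Ach26} and Jain, Mizgerd and Pham
\cite{JMP26} also give samplers in that range. The proof in \cite{LWY26} rests
on a signed expansion over $2$-trees, which is turned into recursive procedures
for estimating marginals and for inserting and deleting constraints. These
works cover a much wider range of parameters than Theorem~\ref{thm:main}, and
we do not recover that range. In exchange, our argument has no recursion and no
cancellation, and it never evaluates a marginal probability.

\section{Preliminaries}

\subsection{Notations}

Fix a $(k,d)$-formula $\Phi=(V,C)$ as in Theorem~\ref{thm:main}, with $n=|V|$
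and $m=|C|\ge1$. Then $mk\le nd$. Put $D\triangleq dk$. Each clause shares a
variable with at most $D$ clauses, itself included, and the hypothesis on $k$
reads
\begin{equation}\label{eq:k}
2^k\ge(8D)^{20}.
\end{equation}
In particular $\eta\le D^{-9}$, so $d^{\eta}=O(1)$. We write $X(S)$ for the
restriction of an assignment $X$ to a set $S$. An arithmetic operation or a
biased coin flip takes unit time, as is implicit in \cite{FGYZ21}.

For counting we need soft clauses, so we allow them from the start. Let
$\lambda\in[0,1]$. Extend each clause $c$ to $c\vee u_c$, where $u_c$ is a new
variable, and let $V'=V\cup\{u_c: c\in C\}$. Let $\cP$ be the product
distribution on $\{0,1\}^{V'}$ in which the variables of $V$ are uniform and
each $u_c$ is true with probability $\lambda$. Let $\mu_\lambda$ be $\cP$
conditioned on all extended clauses being satisfied. If $f(\sigma)$ is the
number of original clauses violated by $\sigma\in\{0,1\}^V$, then summing over
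the $u_c$ gives
\begin{equation}\label{eq:gibbs}
\mu_\lambda\big(X(V)=\sigma\big)=\frac{\lambda^{f(\sigma)}}{Z(\lambda)},
\qquad\text{where }
Z(\lambda)\triangleq\sum_{\tau\in\{0,1\}^V}\lambda^{f(\tau)}
\text{ and }0^0=1.
\end{equation}
For $\lambda=0$ this is the uniform distribution on the solutions of $\Phi$.
From now on, ``clause'' means extended clause unless we say otherwise. The
extension does not change which clauses share a variable.

\subsection{Lov\'asz local lemma}

\begin{theorem}\label{thm:LLL}
Consider $b$ bad events, each determined by a given subset of a finite family
of independent random variables. Suppose that each bad event shares variables
with at most $D-1$ others and has probability at most $x(1-x)^{D-1}$, where
$0<x<1$. Let $\mathcal G$ be the event that no bad event occurs.
\begin{enumerate}
\item \textup{(Erd\H{o}s and Lov\'asz \cite{EL75})}
$\Prob{\mathcal G}\ge(1-x)^b$.
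\item \textup{(Haeupler, Saha and Srinivasan \cite[Theorem 2.1]{HSS11})} If an
event $A$ shares variables with at most $g$ bad events, then
$\Prob{A\mid\mathcal G}\le(1-x)^{-g}\,\Prob{A}$.
\item \textup{(Moser and Tardos \cite{MT10})} Draw all variables and then,
while some bad event occurs, redraw the variables of one such event. The
expected number of redrawing steps is at most $bx/(1-x)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:frozen}
Let $p\triangleq2^{-k/2}$. Let $\M\subseteq V$ contain at most $k/2$ variables
of each clause, and let $\sigma\in\{0,1\}^{\M}$ be arbitrary.
\begin{enumerate}
\item Under $\cP(\cdot\mid\sigma)$, any set $K$ of clauses is satisfied with
probability at least $\e^{-4p|K|}$. In particular,
$\mu_\lambda(\cdot\mid\sigma)$ is well defined.
\item If an event $A$ is determined by the variables outside $\M$ of some $j$
clauses, then $\mu_\lambda(A\mid\sigma)\le2^j\,\cP(A)$.
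\end{enumerate}
\end{corollary}

\begin{proof}
Take $x=2p$. By \eqref{eq:k}, $(1-x)^D\ge1-xD\ge1/2$. Each clause has at least
$k/2$ uniform variables outside $\M$, so under $\cP(\cdot\mid\sigma)$ it is
violated with probability at most $p\le x(1-x)^{D-1}$. For (1), apply
Theorem~\ref{thm:LLL}(1) to the clauses in $K$ and use $1-x\ge\e^{-2x}$. For
(2), apply Theorem~\ref{thm:LLL}(2) to all clauses, with $g=jD$.
\end{proof}

\section{The sampling algorithm}

\subsection{Marking two sets of variables}

\begin{condition}\label{cond:mark}
The sets $\M_0,\M_1\subseteq V$ are disjoint, and each contains at least $k/5$
and at most $k/2$ variables of every clause.
\end{condition}

\begin{lemma}\label{lem:mark}
For $0<\delta<1$, sets satisfying Condition~\ref{cond:mark} can be found in
time $O(nd\log(2/\delta))$ with probability at least $1-\delta/2$.
\end{lemma}

\begin{proof}
Put each variable of $V$ independently in $\M_0$, in $\M_1$ or in neither, with
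probabilities $0.35$, $0.35$ and $0.3$. By Hoeffding's inequality and
\eqref{eq:k}, the condition fails at a given clause with probability at most
\[
4\e^{-2(0.15)^2k}\le4\cdot2^{-k/16}\le4(8D)^{-5/4}\le\frac1{\e D}.
\]
So Theorem~\ref{thm:LLL}(3) applies with $x=1/D$, and finds the sets after at
most $m/(D-1)$ redrawing steps in expectation. A step takes time $O(D)$ if we
maintain two counters per clause and a list of the failing clauses. The
expected time is thus $O(nd)$. By Markov's inequality, a run cut off at twice
this bound succeeds with probability at least $1/2$. Make
$\lceil\log(2/\delta)\rceil$ independent runs.
\end{proof}

\subsection{The main algorithm}

Fix such sets and write $\M_t\triangleq\M_{t\bmod2}$. Given $0<\delta<1$, set
\begin{equation}\label{eq:param}
s\triangleq\Big\lceil20\ln\frac{100m}{\delta}\Big\rceil,\qquad
T\triangleq3s,\qquad
R\triangleq\big\lceil s\,\e^{4pDs}\big\rceil .
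\end{equation}
The \emph{components} of a set of clauses are taken in the graph that joins two
of its clauses when they share a variable, frozen or not. A partial assignment
\emph{satisfies} a clause if it makes one of its literals true.

\begin{algorithm}[ht]
\caption{The alternating dynamics}\label{alg:main}
draw $X_0\sim\cP$\;
\For{each round $t=0,1,\dots,T-1$}{
  let $O_t$ be the set of clauses not satisfied by $X_t(\M_t)$\;
  let $Y_{t,1},Y_{t,2},\dots$ be fresh independent samples from $\cP$
  restricted to $V'\setminus\M_t$, generated when needed\;
  set $X_{t+1}$ equal to $X_t$ on $\M_t$ and to $Y_{t,1}$ elsewhere\;
  \For{each component $K$ of $O_t$}{
    find the least $r=r_t(K)$ such that $Y_{t,r}$ satisfies every clause of $K$\;
    set $X_{t+1}(v)\gets Y_{t,r}(v)$ for each variable $v\notin\M_t$ that
    occurs in $K$\;
  }
}
\Return{$X_T$}\;
\end{algorithm}

We call Algorithm~\ref{alg:main} the \emph{idealized dynamics}, since it puts
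no limit on $r_t(K)$. The actual sampler first runs Lemma~\ref{lem:mark} and
then Algorithm~\ref{alg:main}. If the marking fails, or if some component needs
more than $R$ trials, it gives up and returns the all-false assignment.

Given $X_t(\M_t)$, only the clauses in $O_t$ constrain the other variables.
Distinct components of $O_t$ have disjoint variables, so they read independent
coordinates of the $Y_{t,r}$. On each component the algorithm performs
rejection sampling, which ends almost surely by Corollary~\ref{cor:frozen}(1).
Hence, in the idealized dynamics,
\begin{equation}\label{eq:step}
\text{given $X_0,\dots,X_t$, the law of $X_{t+1}$ is }
\mu_\lambda\big(\cdot\mid X_t(\M_t)\big).
\end{equation}
In particular, every round preserves $\mu_\lambda$.

\section{Rapid mixing of the idealized dynamics}\label{sec:mixing}

Run a second copy $(X'_t)$ of the idealized dynamics, with the same samples
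$Y_{t,r}$, from an independent initial state $X'_0\sim\mu_\lambda$. Then
$X'_T\sim\mu_\lambda$. Let $O'_t$ be the set of clauses not satisfied by
$X'_t(\M_t)$.

\begin{definition}
A \emph{site} is a pair $(c,t)$ of a clause $c$ and a round $0\le t<T$.
Distinct sites $(c,t)$ and $(c',t')$ are \emph{adjacent} if $|t-t'|\le1$ and
$c,c'$ share a variable (possibly $c=c'$). The site $(c,t)$ is \emph{open} if
$c\in O_t\cup O'_t$. A \emph{cluster} is a connected component of the graph
induced by the open sites.
\end{definition}

\subsection{Clusters are small}

\begin{lemma}\label{lem:cluster}
With probability at least $1-mT\e^{-s/10}$, every cluster meets at most
$3(s-1)$ rounds and has at most $Ds$ sites in each round.
\end{lemma}

\begin{proof}
Put $q\triangleq2\cdot2^{-k/5}$. We first show that, for every set $J$ of
pairwise non-adjacent sites,
\begin{equation}\label{eq:product}
\Prob{c\in O_t\text{ for all }(c,t)\in J}\le q^{|J|},
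\end{equation}
and likewise with $O'_t$ in place of $O_t$. Suppose that $J$ has $j$ sites in
round $t$. Their clauses are pairwise disjoint, so the event that they all lie
in $O_t$ prescribes the values of $X_t$ on at least $jk/5$ variables of $\M_t$.
If $t\ge1$, none of these variables is in $\M_{t-1}$. By \eqref{eq:step} and
Corollary~\ref{cor:frozen}(2), the event then has probability at most
$2^j2^{-jk/5}=q^j$ given $X_0,\dots,X_{t-1}$. The same holds in the second
copy. For $t=0$ the bound $q^j$ is immediate for $X_0\sim\cP$, and for
$X'_0\sim\mu_\lambda$ it is Corollary~\ref{cor:frozen}(2) with
$\M=\varnothing$. Multiplying over $t$ proves \eqref{eq:product}.

Now fix $s$ pairwise non-adjacent sites. If all are open, we can assign each to
a copy that makes it open. There are $2^s$ such assignments, and in each of
them one copy receives at least $s/2$ sites. Applying \eqref{eq:product} to
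that copy, we see that all $s$ sites are open with probability at most
$(2\sqrt q)^s$.

A \emph{$2$-tree} is a set of pairwise non-adjacent sites that is spanned by a
tree whose edges join sites at distance two. Distances here are measured in the
graph of all sites. There are at most $4^{s-1}$ rooted plane trees with $s$
vertices, $mT$ choices of a site for the root, and at most $5D^2$ choices for
each other vertex given its parent. So there are at most $mT(20D^2)^s$
$2$-trees of size $s$. By \eqref{eq:k} we have $q\le2(8D)^{-4}$, and so the
probability that one of them is entirely open is at most
\[
mT\big(40D^2\sqrt q\big)^s\le mT\Big(\frac{40\sqrt2}{64}\Big)^s\le mT\e^{-s/10}.
\]

Suppose that none is, and consider any cluster. Let $I$ initially consist of
one of its sites. While the cluster has a site at distance exactly two from
$I$, add one such site to $I$. The set $I$ is always an open $2$-tree, so this
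stops with $|I|\le s-1$. Since the cluster is connected, all its sites are then
within distance one of $I$. The sites within distance one of a given site lie
in at most three rounds, with at most $D$ in each. The lemma follows.
\end{proof}

\subsection{Disagreements follow clusters}

\begin{lemma}\label{lem:disagree}
If $X_T\ne X'_T$, then some cluster meets at least $T-1$ rounds.
\end{lemma}

\begin{proof}
We prove the following claim by induction on $t$, for $0\le t<T$.
\begin{quote}
If $v\notin\M_t$ and $X_{t+1}(v)\ne X'_{t+1}(v)$, then $v$ occurs in a clause
$c$ such that $(c,t)$ is open and its cluster meets all the rounds $0,\dots,t$.
\end{quote}
The variable $v$ occurs in some $c\in O_t\cup O'_t$, since otherwise both
copies give it the value $Y_{t,1}(v)$. This settles the case $t=0$.

For $t\ge1$, let $K$ be the component of $O_t\cup O'_t$ containing $c$. Suppose
that $X_t$ and $X'_t$ agree on all variables of $\M_t$ that occur in $K$. Then
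$K\subseteq O_t\cap O'_t$, so $K$ is a component of both $O_t$ and $O'_t$. The
two copies therefore select the same sample $Y_{t,r}$ for $K$ and give $v$ the
same value, a contradiction. Hence some $c'\in K$ contains a variable
$w\in\M_t$ with $X_t(w)\ne X'_t(w)$. As $w\notin\M_{t-1}$, the induction
hypothesis gives an open site $(c'',t-1)$, with $w$ occurring in $c''$, whose
cluster meets the rounds $0,\dots,t-1$. This site is adjacent to $(c',t)$,
which lies in the cluster of $(c,t)$. The claim follows.

Finally, let $X_T(v)\ne X'_T(v)$. If $v\notin\M_{T-1}$, apply the claim with
$t=T-1$. Otherwise $v$ was unchanged in the last round and $v\notin\M_{T-2}$,
so the claim applies with $t=T-2$.
\end{proof}

\section{Analysis of the main sampling algorithm}

Part (1) of Theorem~\ref{thm:main} is the case $\lambda=0$, $\delta=\eps$ of
the next theorem, with the output restricted to $V$.

\begin{theorem}\label{thm:sample}
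For all $\lambda\in[0,1]$ and $0<\delta<1$, the law of the sampler's output is
within total variation distance $\delta$ of $\mu_\lambda$. Its running time is
$O\big(dn\,(n/\delta)^{\eta/3}\log^2(nd/\delta)\big)$.
\end{theorem}

\begin{proof}
The marking fails with probability at most $\delta/2$. Fix a successful
marking, and run the sampler with the same randomness as the idealized copy
$(X_t)$. Consider two bad events:
\begin{itemize}
\item the conclusion of Lemma~\ref{lem:cluster} fails;
\item in some round $t$, a component $K$ of $O_t$ has $|K|\le Ds$ and
$r_t(K)>R$.
\end{itemize}
Suppose that neither occurs. Each component of $O_t$ lies in one round of one
cluster, so it has at most $Ds$ clauses. Thus the sampler does not give up, and
it returns $X_T$. Moreover $X_T=X'_T$ by Lemma~\ref{lem:disagree}, because
$3(s-1)<T-1$. Since $X'_T\sim\mu_\lambda$, it suffices to show that the two bad
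events have total probability at most $\delta/2$.

Given $X_t$, Corollary~\ref{cor:frozen}(1) shows that a component with at most
$Ds$ clauses fails $R$ trials with probability at most
$(1-\e^{-4pDs})^R\le\e^{-s}$. There are at most $m$ components in each round.
Using $s\le8\e^{s/20}$ and \eqref{eq:param}, the total probability is at most
\[
mT\e^{-s/10}+mT\e^{-s}\le6ms\,\e^{-s/10}\le48m\,\e^{-s/20}\le\delta/2 .
\]

In each round, $O_t$ and its components are found in time $O(nd)$ by searching
the incidence graph of clauses and variables. Drawing one sample $Y_{t,r}$ and
testing it on all components also takes time $O(nd)$. So the total time,
including the marking, is
\[
O(nd\,TR)=O\big(nd\,s^2\,(100m/\delta)^{80pD}\big).
\]
This gives the stated bound, because $80pD=\eta/3$, $m\le nd$ and
$d^\eta=O(1)$.
\end{proof}

\section{Approximate counting}

We use the annealing estimator of \cite[Section 7]{FGYZ21}, with slightly
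different parameters. Put
\[
\rho\triangleq1-\frac1{2m},\qquad
\ell\triangleq\Big\lceil2m\ln\frac{4m}\eps\Big\rceil,\qquad
Z_i\triangleq Z(\rho^i).
\]
For $0\le i<\ell$, draw $\sigma_i\in\{0,1\}^V$ independently from the
distribution \eqref{eq:gibbs} with $\lambda=\rho^i$, and let
\[
W\triangleq2^n\prod_{i=0}^{\ell-1}\rho^{f(\sigma_i)}.
\]

\begin{lemma}\label{lem:anneal}
We have $\E{W}=Z_\ell$, $\ \mathbf{Var}[W]\le Z_\ell^2$, and
$(1-\eps/4)Z_\ell\le Z\le Z_\ell$.
\end{lemma}

\begin{proof}
By \eqref{eq:gibbs}, $\E{\rho^{jf(\sigma_i)}}=Z_{i+j}/Z_i$ for $j=1,2$. As
$Z_0=2^n$, telescoping gives $\E{W}=Z_\ell$ and
\[
\frac{\E{W^2}}{\E{W}^2}
=\prod_{i=0}^{\ell-1}\frac{Z_{i+2}Z_i}{Z_{i+1}^2}
=\frac{Z_{\ell+1}}{Z_\ell}\cdot\frac{Z_0}{Z_1}\le1\cdot\rho^{-m}\le2 .
\]

Now take $\lambda=\rho^\ell\le\eps/(4m)$. By \eqref{eq:gibbs}, $Z/Z_\ell$ is
the probability under $\mu_\lambda$ that no original clause is violated. Under
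$\mu_\lambda$, an original clause $c$ can be violated only if $u_c$ is true.
The event that $c$ is violated and $u_c$ is true has probability
$2^{-k}\lambda$ under $\cP$. By Corollary~\ref{cor:frozen}(2) with
$\M=\varnothing$, it has probability at most $2^{1-k}\lambda\le\lambda$ under
$\mu_\lambda$. Hence $1\ge Z/Z_\ell\ge1-m\lambda\ge1-\eps/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\widehat Z$ be the mean of $N\triangleq\lceil128/\eps^2\rceil$ independent
copies of $W$. By Lemma~\ref{lem:anneal} and Chebyshev's inequality,
$|\widehat Z-Z_\ell|\le\eps Z_\ell/4$ with probability at least $7/8$. In that
case
\[
\e^{-\eps}\le1-\frac\eps4\le\frac{\widehat Z}{Z}
\le\frac{1+\eps/4}{1-\eps/4}\le\e^{\eps}.
\]
The algorithm computes $\widehat Z$ with each of the $N\ell$ exact samples
replaced by an independent output of Theorem~\ref{thm:sample}, with
$\delta=1/(8N\ell)$. This changes the joint law of the samples by at most $1/8$
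in total variation, so the success probability is at least $3/4$.

The number of samples is $N\ell=O\big(nd\,\eps^{-2}\log(nd/\eps)\big)$, so
$n/\delta=O\big((nd/\eps)^3\big)$. Drawing one sample and evaluating $f$ on it
therefore takes time $O\big(dn\,(n/\eps)^\eta\log^2(nd/\eps)\big)$. The total
time is $O\big(d^2(n/\eps)^{2+\eta}\log^3(nd/\eps)\big)$.
\end{proof}

\end{document}
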